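\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thmaag}{Theorem AAG}
\newtheorem*{thmot}{Theorem OT}
\numberwithin{equation}{section}

\begin{document}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\P{{\mathcal P}}
\def\E{{\mathcal E}}
\def\CT{{\mathcal C}}
\def\dbar{\overline{\partial}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\supp{\operatorname{supp}}

\title{A Poisson integral governs cyclicity\\ of weighted bilateral shifts}
\author{Claude}
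\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a weighted bilateral shift on $\ell_p(\Z)$ or $c_0(\Z)$ whose
weights $|w_{-n}|=e^{-a(n)}$ increase to $1$ with increments $o(1/n)$. We
locate the threshold for cyclicity of $T$ by comparing $-\ln|w_n|$ with a
Poisson integral of $a$. The threshold is found exactly for a class of
weights which includes all those with $a(n)=O(n^{-1/2})$, and up to an
absolute factor for all the others. If $1-w_n\sim An^{-\alpha}$ and
$1-w_{-n}\sim Bn^{-\alpha}$, the critical ratio is $B/A=\cos\pi\alpha$ for
$\alpha$ in an interval $(\alpha_0,1/2)$. We also show that this formula
fails for small $\alpha$.
\end{abstract}

\small \noindent{\bf MSC:} \ \ 47A16, 47B37, 31A05

\noindent{\bf Keywords:} \ \ Cyclicity, Weighted bilateral shifts,
Asymptotically holomorphic functions, Subharmonic minorants
\normalsize

\section{Introduction}

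All vector spaces below are complex. We write $\P$ for the space of
polynomials, $\D$ for the open unit disk, $\T$ for its boundary and $dA$ for
the area measure. The letters $c$ and $C$ denote positive constants which may
change from line to line.

Let $w=\{w_n\}_{n\in\Z}$ be a bounded sequence of non-zero complex numbers,
$1\leq p\leq\infty$ and $\frac1p+\frac1q=1$. The {\it weighted bilateral
shift} $T_{w,p}$ is the operator $e_n\mapsto w_ne_{n-1}$ on $\ell_p(\Z)$, or
on $c_0(\Z)$ when $p=\infty$. An operator is {\it cyclic} if one of its
orbits has dense linear span. Put
$$
\omega_0=1,\qquad \omega_n=|w_0w_{-1}\cdots w_{1-n}|,\qquad
\omega_{-n}=|w_1\cdots w_n|^{-1}\quad\text{for $n\in\N$}.
$$
Then $T_{w,p}$ is isometrically similar to the operator $S$ of multiplication
by $z$ on the completion $X$ of the Laurent polynomials $u=\sum u_nz^n$ in
the norm $\|u\|=\|\{u_n\omega_n\}\|_p$. If $\omega'_n=O(\omega_n)$, then $X$
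embeds densely into the space built from $\omega'$, so cyclicity passes from
$\omega$ to $\omega'$. We refer to this fact as {\it comparison}.

Supercyclic weighted bilateral shifts were described by Salas \cite{sal}. The
question of which ones are cyclic goes back to Herrero \cite{her}, Nikolskii
\cite{nik} and Shields \cite{shi}, and it is Problem~4.1 in Shkarin's paper
\cite{shk}. An eigenvalue of the adjoint prevents cyclicity \cite{her,boze}.
Volberg's theorem on the logarithmic integral \cite{vol} gives another
obstruction for $p=2$, when $\omega_n=1$ for $n\geq0$ and $\omega_{-n}$ grows
regularly and quasianalytically. In the opposite direction, Shkarin
\cite[Theorem~1.3]{shk} proved cyclicity when the decay of $\omega_n$
outweighs the growth of $\omega_{-n}$. The closest earlier result to ours is
the following criterion of Abakumov, Atzmon and Grivaux \cite{aba}.

\begin{thmaag} Suppose that $\omega_n=O(n^k)$ and $\omega_{-n}=O(\rho_n)$ as
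$n\to+\infty$, where $k\in\N$ and $\{\rho_n\}$ is a submultiplicative
sequence with $\ln^+\rho_n=o(\sqrt n)$. Then $T_{w,p}$ is cyclic precisely
when $\{\omega_n^{-1}\}\notin\ell_q(\Z)$.
\end{thmaag}

Our aim is to describe what happens beyond this range, where the decay of
$\omega_n$ competes with a faster growth of $\omega_{-n}$. We call a function
$a:[0,\infty)\to(0,\infty)$ {\it admissible} if it is non-increasing and
Lipschitz, and both $a(x)$ and $xa'(x)$ tend to $0$ as $x\to\infty$. We say
that $w$ has {\it profile} $a$ if $a$ is admissible and
$$
|w_{-n}|=e^{-a(n)}\quad\text{for all sufficiently large $n$}.
$$
Nothing is required of $w_n$ for $n>0$. Up to similarity and a scalar factor,
this covers every shift for which $|w_{-n}|$ is eventually non-decreasing
with increments $o(1/n)$. The Poisson integral of $a$ in the plane slit along
a ray is
\begin{equation}\label{hat}
\widehat a(x)=\frac{\sqrt x}{\pi}\int_0^\infty
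\frac{a(\tau)\,d\tau}{\sqrt\tau\,(x+\tau)}
=\frac2\pi\int_0^\infty\arctan\sqrt{\tau/x}\;|a'(\tau)|\,d\tau .
\end{equation}
We also set
$$
\phi_a(x)=\int_0^xa,\qquad \psi_a(x)=\int_0^x\widehat a,\qquad
I(a)=\frac2\pi\int_0^\infty\frac{a(\tau)}{\sqrt\tau}\,d\tau\in(0,\infty],
$$
so that $\ln\omega_n=-\phi_a(n)+O(1)$ for $n\geq0$. The two halves of the
weight sequence are compared by the numbers
$$
D_n=\frac{\psi_a(n)-\ln\omega_{-n}}{\sqrt n}
=\frac1{\sqrt n}\sum_{k=1}^n\bigl(\widehat a(k)+\ln|w_k|\bigr)+o(1).
$$

\begin{theorem}\label{cyc} Let $w$ have profile $a$, and let $p>1$ or
$\int_0^\infty a=\infty$. If $\liminf D_n\geq I(a)$, then $T_{w,p}$ is
cyclic.
\end{theorem}

\begin{theorem}\label{non} There are absolute constants $\delta>0$ and $K>1$
with the following property. If $w$ has profile $a$, then each of the
conditions below implies that $T_{w,p}$ is non-cyclic for $1\leq p\leq\infty$:

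\smallskip
\noindent{\rm(N1)} \ $\limsup D_n<I(a)$ and
$\limsup_{x\to\infty}a(x)/\widehat a(x)<\delta;$

\smallskip
\noindent{\rm(N2)} \ $-\ln|w_n|\geq K\,\widehat a(n)$ for large $n;$

\smallskip
\noindent{\rm(N3)} \ $-\ln|w_n|\geq\widehat a(n/K)$ for large $n$, and
$a(x)\leq\widehat a(x/2)$ for large $x$.
\end{theorem}

Theorem~\ref{cyc} and (N1) combine into an exact criterion.

\begin{corollary}\label{exact} Let $w$ have profile $a$ with
$\limsup a/\widehat a<\delta$, and let $p>1$ or $\int_0^\infty a=\infty$.
Suppose that $D=\lim D_n$ exists in $[-\infty,\infty]$. Then $T_{w,p}$ is
cyclic if and only if $D\geq I(a)$.
\end{corollary}

To apply these statements we record two consequences of (\ref{hat}). The
first formula there makes sense for every bounded measurable $a\geq0$, and it
shows that
\begin{equation}\label{lim}
\sqrt x\,\widehat a(x)\ \text{ increases to }\ I(a)/2,\qquad
\psi_a(x)/\sqrt x\to I(a)\quad\text{as $x\to\infty$}.
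\end{equation}
The second one shows that for admissible $a$ and $\lambda>1$,
\begin{equation}\label{dil}
\widehat a\geq \frac a2,\qquad
\widehat a(x)-\widehat a(\lambda x)\geq\frac{c(\lambda)}{\sqrt x}
\int_0^x\sqrt\tau\,|a'(\tau)|\,d\tau ,
\end{equation}
where the last integral increases to $\frac\pi4I(a)$. If $I(a)<\infty$, then
$a(x)=o(x^{-1/2})$ by monotonicity. Hence (\ref{lim}) gives
$a/\widehat a\to0$ whenever $a(x)=O(x^{-1/2})$, whether $I(a)$ is finite or
not. For $I(a)<\infty$ the criterion of Corollary~\ref{exact} reads
$\lim n^{-1/2}\ln\omega_{-n}\leq0$. For all other profiles,
Theorem~\ref{cyc}, (\ref{lim}), (\ref{dil}) and (N2) yield the following.

\begin{corollary}\label{two} Let $w$ have profile $a$ with $I(a)=\infty$ and
let $1\leq p\leq\infty$. If $-\ln|w_n|\leq\widehat a(\lambda n)$ for some
$\lambda>1$ and all large $n$, then $T_{w,p}$ is cyclic. In particular,
$T_{w,p}$ is cyclic if the upper limit of $-\ln|w_n|/\widehat a(n)$ is less
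than $1$. It is non-cyclic if the lower limit of this ratio exceeds $K$.
\end{corollary}

Condition (N3) narrows the gap from a bounded factor to a bounded dilation of
the argument. This is much finer for slowly varying profiles such as
$1/\ln(2+x)$. The restriction on $a$ in (N3) is mild. It holds whenever
$x|a'(x)|$ is eventually non-increasing, by (\ref{hat}) and the identity
$\int_0^\infty\bigl(\frac2\pi\arctan\sqrt{2\tau}-{\bf 1}_{\tau>1}\bigr)
\frac{d\tau}\tau=\ln2$.

The basic examples are the positive weights satisfying
\begin{equation}\label{pow}
1-w_n\sim An^{-\alpha},\qquad 1-w_{-n}\sim Bn^{-\alpha}\quad\text{as
$n\to+\infty$},
\end{equation}
where $A,B>0$ and $0<\alpha\leq1$. For $a(x)=B'(1+x)^{-\alpha}$ and
$\alpha<1/2$, formula (\ref{hat}) gives $a/\widehat a\to\cos\pi\alpha$.
Comparison with these profiles, for $B'$ close to $B$, proves the next
corollary.

\begin{corollary}\label{cos} Let $w$ satisfy $(\ref{pow})$ and
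$1\leq p\leq\infty$. If $\alpha\geq1/2$, then $T_{w,p}$ is cyclic. If
$\alpha<1/2$, then $T_{w,p}$ is cyclic for $B/A>\cos\pi\alpha$ and non-cyclic
for $B/A<K^{-\alpha}\cos\pi\alpha$. If $0<\cos\pi\alpha<\delta$, then it is
non-cyclic for all $B/A<\cos\pi\alpha$.
\end{corollary}

This corrects \cite[Example~1.7]{shk}, where cyclicity is asserted for all
$A$ and $B$. The sufficient condition invoked there does not apply when
$B<A$.

One might expect $\cos\pi\alpha$ to be the critical ratio for every
$\alpha<1/2$. It is not, so the smallness of $a/\widehat a$ cannot be dropped
from (N1).

\begin{theorem}\label{fail} There are $\eta,\alpha_1>0$ such that $T_{w,p}$
is cyclic for $1\leq p\leq\infty$ whenever $w$ satisfies $(\ref{pow})$ with
$\alpha<\alpha_1$ and $A/B<1+\eta\alpha$.
\end{theorem}

Thus, as $\alpha\to0$, the transition takes place when $1-B/A$ is of order
$\alpha$, whereas $1-\cos\pi\alpha$ is of order $\alpha^2$.

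\begin{example}\rm Let $1-w_{-n}\sim Bn^{-1/2}$ and
$1-w_n\sim An^{-1/2}\ln n$, with $w_n>0$. For $a(x)=B(1+x)^{-1/2}$ we have
$\widehat a(x)\sim\frac B\pi x^{-1/2}\ln x$. Hence $T_{w,p}$ is cyclic if
$\pi A<B$ and non-cyclic if $\pi A>B$. Next, let $w_n=1$ for $n\leq1$ and
$w_n=1-n^{-1/2}$ for $n\geq2$, as in \cite[Problem~4.2]{shk}. This shift is
similar to one with profile $a(x)=(1+x)^{-2}$ and $D=I(a)-2$. By (N1) it is
non-cyclic for every $p$.
\end{example}

We shall use the following case of the Ohsawa--Takegoshi extension theorem
\cite{ot,ohs}. The other facts we need on entire and subharmonic functions
are classical, see \cite{lev,ag}.

\begin{thmot} There is an absolute constant $C$ with the following property.
If $W$ is subharmonic in a domain $\Omega\subseteq\C$, $z_0\in\Omega$ and
$W(z_0)>-\infty$, then some holomorphic function $H$ on $\Omega$ satisfies
$H(z_0)=e^{W(z_0)}$ and
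$\int_\Omega|H|^2e^{-2W}(1+|z-z_0|^2)^{-2}\,dA\leq C$.
\end{thmot}

\section{Proof of Theorem~\ref{cyc}}

For $u\in X$ put
$$
\rho(u)=\inf\{\|ru\|:r\in\P,\ r(0)=1\}.
$$
All three theorems rely on the following lemma. Part (b) uses the passage
from bicyclic to cyclic vectors by Baire's theorem, an idea from \cite{aba}.

\begin{lemma}\label{baire} {\rm(a)} If $S$ is cyclic, then $\rho$ vanishes on
a dense subset of $X$.

{\rm(b)} If $\omega_{n+1}/\omega_n\to1$ as $|n|\to\infty$ and there are
$u_j\in X$ with $u_j\to1$ and $\rho(u_j)\to0$, then $S$ is cyclic.
\end{lemma}

\begin{proof} (a) Let $u$ be a cyclic vector. Suppose that $S^*$ has an
eigenvalue $\lambda$. Then $\lambda\neq0$ and
$\{\lambda^n/\omega_n\}\in\ell_q(\Z)$, so $X$ embeds densely into the space
of continuous functions on the circle $|z|=|\lambda|$. Since $\P u$ is dense
there, $u$ has no zeros on the circle. Then $\P$ itself is dense, which is
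false. Thus $r(S)$ has dense range for each non-zero $r\in\P$, and all the
vectors $ru$ are cyclic. They form a dense set. If $v$ is cyclic, so is $zv$,
whence $v\in\overline{z\P v}$ and $\rho(v)=0$.

(b) The spectrum of $S$ lies in $\T$. For a Laurent polynomial $f$ we have
$fu_j\to f$ and $\rho(fu_j)\leq\|f(S)\|\rho(u_j)\to0$. Hence the open sets
$\{\rho<1/k\}$ are dense. The set of $u$ such that $\|fu-1\|<1/k$ for some
Laurent polynomial $f$ is also open. It contains each Laurent polynomial $u$
without zeros on $\T$, because partial sums of the Laurent series of $1/u$
can serve as $f$. So this set is dense too. By Baire's theorem some $u$
belongs to all these sets. Since $\rho(u)=0$, the space $\overline{\P u}$
contains $z^{-1}u$. It is therefore invariant under $S^{\pm1}$, contains $1$
and equals $X$.
\end{proof}

Let $b$ be admissible. The second formula in (\ref{hat}) extends $\widehat b$,
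and with it $\psi_b$, holomorphically to $\C\setminus(-\infty,0]$. For
$\Re\lambda>0$, the number $2\Re\arctan(\sqrt\tau/\lambda)$ is the angle at
which the segment $[-i\sqrt\tau,i\sqrt\tau]$ is seen from $\lambda$. It
follows that
\begin{equation}\label{poi}
\Re\widehat b(\lambda^2)\ \text{ is the Poisson integral of }\
iy\mapsto b(y^2)\ \text{ in the right half-plane.}
\end{equation}
Together with the inequality
$|\Im\arctan\zeta|\leq\frac12\ln\frac{1+|\zeta|}{|1-|\zeta||}$, this gives
\begin{equation}\label{sig}
\sigma_b:=\sup|\widehat b|\leq b(0)+C\,\|xb'(x)\|_\infty
\end{equation}
with an absolute $C$. Hence $V_b(s)=\Re\psi_b(-s)$ extends to a
$\sigma_b$-Lipschitz function on $\C$. It is harmonic off $[0,\infty)$, even
in $\Im s$, and
$$
V_b(x)=-\phi_b(x),\qquad V_b(-x)=\psi_b(x)\quad\text{for $x\geq0$}.
$$
Following Domar \cite{dom} and Atzmon \cite{atz}, we obtain vectors with
small local spectrum from entire functions. Let $\E_b$ be the Banach space of
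entire functions $E$ for which
$$
\|E\|=\sup_{s\in\C}\,(1+|s|)^2|E(s)|\,e^{V_b(s)-2\sigma_b|\Im s|}<\infty .
$$
Its elements have exponential type at most $3\sigma_b$.

\begin{lemma}\label{ent} The differentiation operator $\partial$ is bounded
on $\E_b$ and has spectral radius at most $3\sigma_b$. Moreover, there is
$c>0$ such that for each $s_0\in\C$ some non-zero $E\in\E_b$ satisfies
$$
|E(s_0)|\geq c\,(1+|s_0|)^{-2}e^{-V_b(s_0)}\|E\|.
$$
\end{lemma}

\begin{proof} We omit the index $b$. By Cauchy's inequality,
$\|\partial^k\|\leq k!R^{-k}(1+R)^2e^{3\sigma R}$ for every $R>0$. Taking
$R=k/(3\sigma)$ proves the first claim.

The Lipschitz function $W=\sigma|\Im s|-V$ is harmonic off $\R$, even in
$\Im s$ and non-decreasing in $|\Im s|$. Hence it is subharmonic. Theorem~OT
and the mean value inequality on disks of radius $1$ provide an entire $H$
with $H(s_0)=e^{W(s_0)}$ and $|H(s)|\leq C(1+|s-s_0|)^2e^{W(s)}$. Put
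$E(s)=H(s)(\zeta^{-1}\sin\zeta)^4$, where $\zeta=\sigma(s-s_0)/4$. Then
$E(s_0)=e^{W(s_0)}$ and $\|E\|\leq C(1+|s_0|)^2e^{\sigma|\Im s_0|}$ with $C$
independent of $s_0$.
\end{proof}

Let $a_\epsilon=\min\{a,\epsilon\}$ for $\epsilon>0$. These functions are
admissible, and we use the index $\epsilon$ in place of $a_\epsilon$. By
(\ref{sig}), $\sigma_\epsilon\to0$ as $\epsilon\to0$. Applying (\ref{lim}) to
the compactly supported function $a-a_\epsilon$, we get
\begin{equation}\label{trunc}
\frac{\psi_\epsilon(n)-\ln\omega_{-n}}{\sqrt n}=D_n-I(a-a_\epsilon)+o(1).
\end{equation}
Here $I(a-a_\epsilon)<I(a)$, and $I(a-a_\epsilon)\to I(a)$ as $\epsilon\to0$.

\begin{proof}[Proof of Theorem~\ref{cyc}] We consider only those $\epsilon$
for which $7\sigma_\epsilon<\pi$. By (\ref{trunc}), there are
$C_\epsilon\geq0$ with $\ln\omega_{-n}\leq\psi_\epsilon(n)+C_\epsilon$ for
all $n\in\N$. By comparison we may assume that
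$$
\ln\omega_n=-\phi_a(n),\qquad
\ln\omega_{-n}=\inf_\epsilon\,(\psi_\epsilon(n)+C_\epsilon)\quad
\text{for $n\in\N$}.
$$
The last sequence is concave, non-decreasing and $o(n)$. So
$\omega_{n+1}/\omega_n\to1$ as $|n|\to\infty$. Also
$\ln\omega_n\leq V_\epsilon(n)+C_\epsilon$ for all $n\in\Z$. Hence for
$x\in\R$ the formula
$$
R_xE=\sum_{n\in\Z}E(n)e^{-inx}z^n
$$
defines a bounded operator $R_x:\E_\epsilon\to X$, and
$SR_x=R_xe^{ix-\partial}$. Let $Y$ be the linear span of all $R_xE$ with
$E\in\E_\epsilon$ and $4\sigma_\epsilon\leq x\leq2\pi-4\sigma_\epsilon$,
where $\epsilon$ also varies.

By Lemma~\ref{ent}, the spectra of finitely many of the corresponding
operators $e^{ix-\partial}$ lie in one compact annular sector disjoint from
$[0,\infty)$. Runge's theorem provides $r\in\P$ with $r(0)=1$ and $|r|<1$ on
this sector. Therefore each $u\in Y$ satisfies $r^ku\to0$ for a suitable such
$r$, and $\rho$ vanishes on $Y$. By Lemma~\ref{baire}, it remains to show
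that $Y$ is dense.

Let $\Phi\in X^*$ vanish on $Y$ and put $c_n=\Phi(z^n)$. For
$E\in\E_\epsilon$ the continuous function
$\Phi(R_xE)=\sum c_nE(n)e^{-inx}$ vanishes for
$4\sigma_\epsilon\leq|x|\leq\pi$. Thus the entire function
$G_E(s)=\frac1{2\pi}\int_{-\pi}^\pi\Phi(R_xE)e^{isx}\,dx$ satisfies
$$
G_E(n)=c_nE(n)\ \text{ for $n\in\Z$},\qquad
|G_E(s)|\leq C(\epsilon)\|E\|e^{4\sigma_\epsilon|\Im s|}.
$$
For $E\in\E_\epsilon$ and $E_1\in\E_{\epsilon_1}$, the function
$G_EE_1-G_{E_1}E$ has exponential type less than $\pi$ and vanishes on $\Z$.
It is zero by Carlson's theorem. So $F=G_E/E$ depends neither on $E\neq0$ nor
on $\epsilon$. By Lemma~\ref{ent}, $F$ is entire, $F(n)=c_n$ and
\begin{equation}\label{FF}
|F(s)|\leq C(\epsilon)(1+|s|)^2e^{V_\epsilon(s)+4\sigma_\epsilon|\Im s|}
\quad\text{for every $\epsilon$}.
\end{equation}
In particular, $F$ has zero exponential type.

Suppose that $F$ is not a polynomial. By Hadamard's theorem it has infinitely
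many zeros. We divide out two of them and multiply by a small constant. Since
$\phi_a-\phi_\epsilon$ is bounded, (\ref{FF}) shows that we can obtain in this
way a non-constant entire function $F_1$ with $\ln|F_1|\leq-\phi_a$ on
$[0,\infty)$. For every $\epsilon$, the function $\ln|F_1|-V_\epsilon$ is then
subharmonic off $[0,\infty)$, non-positive on this ray and bounded above on
$\R$.

By (\ref{hat}), $V_\epsilon-V_{\epsilon_1}=O(|s|^{1/2})$ as $s\to\infty$.
Since $\sigma_{\epsilon_1}$ can be arbitrarily small, $V_\epsilon(s)=o(|s|)$.
The Phragm\'en--Lindel\"of principle in the upper and lower half-planes now
shows that $\ln|F_1|-V_\epsilon$ is bounded above on $\C$. By the maximum
principle in the slit plane it is non-positive. Hence
$|F_1(s)|\leq e^{\sigma_\epsilon|s|}$ for every $\epsilon$. Thus
$|F_1|\leq1$, contrary to Liouville's theorem.

So $F$ is a polynomial and $\{F(n)e^{\phi_a(n)}\}_{n\in\N}\in\ell_q$. Since
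$q<\infty$ or $\phi_a(n)\to\infty$, we get $F=0$ and $\Phi=0$.
\end{proof}

\section{Proof of Theorem~\ref{non}}

Fix an admissible function $b$ and put $t_*=b(0)/2$. For $t>0$ let
$$
\ell(t)=\sup_{x\geq0}\,(\phi_b(x)-xt),\qquad
m(t)=\sup_{x\geq0}\,(\psi_b(x)-xt).
$$
These functions are continuous and non-increasing. They are positive for
$t<b(0)$ and vanish for $t\geq b(0)$. We also regard them as functions on
$\D$, by setting $t=\ln(1/|z|)$.

Let $g(\lambda)=\widehat b(\lambda^2)$ for $\Re\lambda>0$. It maps
$(0,\infty)$ decreasingly onto $(0,b(0))$. For $x>0$ put
$M(x)=m(g(x))=\psi_b(x^2)-x^2g(x)$. We have $M'=-x^2g'$ and
$\ell(b(y^2))=\int_0^{y^2}\tau|b'(\tau)|\,d\tau$. Hence (\ref{hat}) and
Fubini's theorem give
\begin{equation}\label{MM}
M(x)=\frac2\pi\int_0^\infty\Bigl(x\sqrt\tau-\tau\arctan\frac
x{\sqrt\tau}\Bigr)|b'(\tau)|\,d\tau
=\frac{x^3}\pi\int_\R\frac{\ell(b(y^2))\,dy}{y^2(x^2+y^2)}.
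\end{equation}
Thus $M$ is increasing and convex, while $M(x)/x^3$ decreases. Since
$m'(g(x))=-x^2$, the function $m$ is of class $C^1$,
\begin{equation}\label{mprime}
|m'|\leq C(1+m)^2\quad\text{and}\quad m(t)\to\infty\ \text{ as $t\to0$}.
\end{equation}
The angle at which $[-i,i]$ is seen from $xe^{i\theta}$, where
$|\theta|<\pi/2$, has cotangent $(x-x^{-1})/(2\cos\theta)$. So it is not
smaller than the angle seen from $x/\cos\theta$. By scaling and (\ref{hat}),
$\Re g(xe^{i\theta})\geq g(x/\cos\theta)$, and therefore
\begin{equation}\label{cone}
m(\Re g(xe^{i\theta}))\leq M(x/\cos\theta).
\end{equation}

The next lemma is the main step. Lower bounds for harmonic functions with a
radial majorant are due to Cartwright \cite{car}, Nikolskii \cite{nik} and
Borichev \cite{bor}. We need a bound with no loss in the constant, for
functions which are harmonic only where they are sufficiently negative.

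\begin{lemma}\label{key} There is an absolute constant $\kappa\in(0,1/7)$
with the following property. Let $s$ be a bounded subharmonic function on
$\D$ such that $s\leq\min\{\ell,\kappa m\}$, $s=0$ for $t\geq t_*$, and $s$ is
harmonic on the open set $\{s<-\kappa m\}$. Then $s\geq-m$ on $\D$.
\end{lemma}

\begin{proof} All constants in this proof are absolute. The function
$f(\lambda)=s(e^{-g(\lambda)})$ is bounded and subharmonic in the right
half-plane. The hypotheses are invariant under rotations, so it suffices to
show that $f(x)+M(x)\geq0$ for $x>0$.

Let $\mu$ be the Riesz measure of $f$, and let $f^*(y)$ be its boundary value
at $iy$, which exists almost everywhere. By (\ref{poi}), $f$ vanishes near
$0$ and $f^*(y)\leq\ell(b(y^2))$. The Riesz representation reads
$$
f(x)=\frac x\pi\int_\R\frac{f^*(y)\,dy}{x^2+y^2}
-\int\ln\Bigl|\frac{\xi+x}{\xi-x}\Bigr|\,d\mu(\xi).
$$
Dividing by $x$ and letting $x\to0$, we find that
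$\frac1\pi\int f^*(y)y^{-2}dy=2\int\Re(1/\xi)\,d\mu(\xi)$. These two
equalities and (\ref{MM}) yield
\begin{equation}\label{QQ}
Q(x):=\frac{f(x)+M(x)}{x^3}
=\frac1\pi\int_\R\frac{\ell(b(y^2))-f^*(y)}{y^2(x^2+y^2)}\,dy
+\int N(x,\xi)\,d\mu(\xi),
\end{equation}
where
$$
N(x,\xi)=\frac1{x^3}\Bigl(2\Re\zeta-\ln\Bigl|\frac{1+\zeta}{1-\zeta}\Bigr|
\Bigr),\qquad\zeta=\frac x\xi.
$$
The first integral in (\ref{QQ}) is non-negative and non-increasing in $x$.
For the second we compute
$$
-x^4\frac{\partial N}{\partial x}=J(\zeta):=
\Re\Bigl(4\zeta+\frac{2\zeta}{1-\zeta^2}\Bigr)
-3\ln\Bigl|\frac{1+\zeta}{1-\zeta}\Bigr|.
$$
The function $J$ vanishes on the imaginary axis, and its derivative with
respect to $\Re\zeta$ is $4\Re\,(1-\zeta^{-2})^{-2}$. If
$3\pi/8\leq|\arg\zeta|\leq\pi/2$, then $|\arg(1-\zeta^{-2})|\leq\pi/4$.
Integrating horizontally, we get $J(\zeta)\geq0$ for such $\zeta$. If
$|\arg\zeta|\leq3\pi/8$ and $|\zeta|\geq4$, then
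$J(\zeta)\geq16\cos\frac{3\pi}8-\frac8{15}-3\ln\frac53>0$. Put
$$
\Lambda_x=\{\xi:|\arg\xi|\leq3\pi/8,\ |\xi|\geq x/4\}.
$$
Since $N(x,\xi)\to0$ as $x\to\infty$, we have shown that
\begin{equation}\label{mono}
N(\cdot,\xi)\ \text{ is non-negative and non-increasing on $[x,\infty)$ if
$\xi\notin\Lambda_x$}.
\end{equation}

Let $A_x=\{\xi\in\Lambda_x:|\xi|\leq2x\}$. We claim that
\begin{equation}\label{loc}
f(x)\geq-C\kappa M(x)\ \text{ and }\ \mu(A_x)\leq C\kappa M(x)\quad
\text{if $A_x$ meets $\supp\mu$}.
\end{equation}
Indeed, let $\Omega=\{|\arg\xi|<7\pi/16,\ x/8<|\xi|<4x\}$ and
$\beta=21^3\kappa M(x)$. By (\ref{cone}),
$\kappa m(\Re g)\leq\kappa M(21x)\leq\beta$ on $\Omega$. Hence $f\leq\beta$ on
$\Omega$, and $f\geq-\beta$ on $\Omega\cap\supp\mu$. Write $\beta-f=h+P$ on
$\Omega$, where $h\geq0$ is harmonic and $P$ is the Green potential of
$\mu|_\Omega$. Then $h+P\leq2\beta$ on $\Omega\cap\supp\mu$. The
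Maria--Frostman maximum principle gives $P\leq2\beta$ on $\Omega$. Take
$\xi_0\in A_x\cap\supp\mu$. Harnack's inequality gives
$h(x)\leq Ch(\xi_0)\leq C\beta$. The Green function of $\Omega$ is bounded
below on $A_x\times A_x$ by a positive absolute constant, so
$\mu(A_x)\leq CP(\xi_0)\leq C\beta$. This proves (\ref{loc}).

Now fix $x>0$. If $\Lambda_x$ does not meet $\supp\mu$, then $Q(x)\geq0$ by
(\ref{QQ}) and (\ref{mono}). Otherwise let $2R$ be the least modulus of a
point of $\Lambda_x\cap\supp\mu$. If $R\leq x$, then (\ref{loc}) gives
$Q(x)\geq0$, provided that $\kappa$ is small.

Let $R>x$. By (\ref{loc}), $Q(R)\geq(1-C\kappa)M(R)/R^3$. For $|\xi|\geq2R$
the expansion $N(x,\xi)=-2\Re\sum_{j\geq1}\frac{x^{2j-2}}{(2j+1)\xi^{2j+1}}$,
whose first term does not depend on $x$, shows that
$|N(x,\xi)-N(R,\xi)|\leq R^2|\xi|^{-5}$. Using (\ref{mono}), (\ref{loc}) and
the inequality $M(2^jR)\leq8^jM(R)$, we obtain
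$$
Q(R)-Q(x)\leq\int_{\Lambda_x}\frac{R^2}{|\xi|^5}\,d\mu(\xi)
\leq\sum_{j=1}^\infty\frac{R^2\mu(A_{2^jR})}{(2^jR)^5}
\leq C\kappa\frac{M(R)}{R^3}.
$$
Again $Q(x)\geq0$ if $\kappa$ is small enough.
\end{proof}

From now on $\kappa$ is the constant of Lemma~\ref{key}. For a bounded
measurable function $k$ with compact support we write
$\CT k(z)=\frac1\pi\int\frac{k(\xi)}{z-\xi}\,dA(\xi)$. This function is
continuous and $\dbar\CT k=k$. Moreover $|\CT k|\leq C\|k\|_\infty$ when the
support of $k$ lies in a fixed disk.

In the next proof, the extension of a Laurent series into the disk is that of
Dyn'kin \cite{dyn}. Its correction by a Cauchy transform on the set where it
is not too small comes from the theory of asymptotically holomorphic
functions \cite{vol,bv,ev}.

\begin{proposition}\label{main} Let $w$ have profile $a$. Suppose that an
admissible function $b$ satisfies
$$
a(x)\leq\min\{b(x),\widehat b(x/\kappa)\}\ \text{ for large $x$}\quad
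\text{and}\quad\liminf_{n\to\infty}\frac{\ln\omega_{-n}-\psi_b(n)}{\sqrt n}>0.
$$
Then $T_{w,p}$ is non-cyclic for $1\leq p\leq\infty$.
\end{proposition}

\begin{proof} We add a small positive multiple of $(1+x)^{-3/4}$ to $b$. In
view of (\ref{lim}), we may then assume that for all $n\in\N$,
\begin{equation}\label{om}
\omega_{-n}\geq cn^3e^{\psi_b(n)},\qquad
\omega_n\geq cn^3e^{-\min\{\phi_b(n),\,\kappa\psi_b(n/\kappa)\}}.
\end{equation}
We shall find $\epsilon>0$ and $C>0$ such that
\begin{equation}\label{goal}
|r(0)|\leq C\|ru\|\quad\text{whenever $r\in\P$, $u\in X$ and
$\|u-1\|<\epsilon$}.
\end{equation}
By Lemma~\ref{baire}(a), this implies that $S$ is non-cyclic. By continuity,
it is enough to prove (\ref{goal}) for Laurent polynomials $u$ without zeros
on $\T$. The constants below do not depend on $u$, $r$ or $\epsilon\in(0,1)$.

\smallskip
{\it Step 1: extension into the disk.} Let $\Theta=\min\{\ell,\kappa m\}$ and
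$t_n=\widehat b(n)$. Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,\infty)$. For a Laurent polynomial $f$ put
$$
\widetilde f(z)=\sum_{n\geq0}f_nz^n+\sum_{n\geq1}f_{-n}z^{-n}
\bigl(1-\chi(n(t-t_n))\bigr).
$$
This function is smooth on $\overline\D$, holomorphic for $t>b(0)+1$ and equal
to $f$ near $\T$. On the support of the $n$-th term of the second sum we have
$|z|^{-n}\leq e^{1+nt_n}=e^{1+\psi_b(n)-m(t_n)}$. The $\dbar$-derivative of
this term is supported where $t\geq t_n$, and there $m(t)\leq m(t_n)$. By
(\ref{om}), also $|f_nz^n|\leq C\|f\|n^{-3}e^\Theta$ for $n\geq1$. Summing,
we get
\begin{equation}\label{ext}
|\widetilde f|+|\nabla\widetilde f|\leq C\|f\|e^\Theta,\qquad
|\dbar\widetilde f|\leq C\|f\|e^{-m}\quad\text{on $\D$}.
\end{equation}

Let $U=\widetilde u$. Then $|U-1|\leq C\epsilon e^\Theta$ and
$|\dbar U|\leq C\epsilon e^{-m}$. Put
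$$
\Omega=\{z\in\D:|U|>e^{-m-3}\},\qquad h=\CT({\bf 1}_\Omega\,\dbar U/U).
$$
Then $|h|\leq C\epsilon$, and $Ue^{-h}$ is holomorphic and zero-free on
$\Omega$. Let $\gamma=\frac14\min\{1,\Theta(t_*)\}$ and
$$
v_0=\ln|Ue^{-h}|+\gamma(3-4t/t_*).
$$
For $t\leq t_*$ we have
$v_0\leq\Theta+\ln(e^{-4\gamma}+C\epsilon)+C\epsilon+3\gamma$. For
$t\geq t_*/2$ we have $|U-1|\leq C\epsilon$. Hence, if $\epsilon$ is small,
$v_0\leq\Theta$ for $t\leq t_*$, $v_0>0$ for $t=t_*/2$, and $v_0<0$ for
$t=t_*$. Define $v$ to be $v_0$ for $t\leq t_*/2$, $\max\{v_0,0\}$ for
$t_*/2\leq t\leq t_*$, and $0$ for $t\geq t_*$. We fix $\epsilon$ so small
that, in addition, $|U|\geq1/2$ for $t\geq t_*/2$ and
$$
\ln|U|-1\leq v\leq\ln|U|+1\quad\text{on $\D$}.
$$
The function $v:\D\to[-\infty,\infty)$ is continuous and bounded above, and
$v\leq\Theta$. It is subharmonic on $\Omega$, and in particular on the set
$\{v>-m-2\}$.

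\smallskip
{\it Step 2: a subharmonic minorant.} For $j=0,1,\dots$ let $s_j$ be the
greatest subharmonic minorant on $\D$ of the bounded continuous function
$$
O_j=\max\{v,-\kappa m,-j\}.
$$
Then $s_j$ is bounded and $s_j\leq\Theta$. Poisson modification on small
disks shows that $s_j$ is harmonic on $\{s_j<O_j\}$, and this set contains
$\{s_j<-\kappa m\}$.

We prove by induction that $s_j\geq-m$. Clearly $s_0\geq0$. Suppose that
$s_j\geq-m$. Since $O_{j+1}\geq O_j-1$, we have $s_{j+1}\geq-m-1$. It follows
that $\max\{s_{j+1},v\}$ is subharmonic on $\D$. Indeed, it coincides with
$s_{j+1}$ near each point where $v\leq-m-2$, and $v$ is subharmonic near every
other point. By maximality $s_{j+1}\geq v$, whence $s_{j+1}=0$ for
$t\geq t_*$. Now Lemma~\ref{key} gives $s_{j+1}\geq-m$.

The decreasing limit $s=\lim s_j$ is therefore subharmonic, and
\begin{equation}\label{ss}
s(0)=0,\qquad s\leq\max\{v,-\kappa m\}\leq\kappa m.
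\end{equation}
By Theorem~OT and the Cauchy--Schwarz inequality, there is a holomorphic
function $H$ on $\D$ with $H(0)=1$ and $\int_\D|H|e^{-4s}\,dA\leq C$.

\smallskip
{\it Step 3: division by $u$.} Let $r\in\P$ and $G=\widetilde{ru}$. Put
$$
Z=|U|e^{\kappa m+2}-1,\qquad Y=\chi(Z)/U,
$$
with $Y=0$ at the zeros of $U$. Then $Y$ is of class $C^1$ on $\D$, and
$1/|U|\leq Ce^{\kappa m}$ on its support. We have
$$
\dbar(GY)=Y\dbar G-\frac{GY}U\,\dbar U+\frac GU\,\chi'(Z)\,\dbar Z.
$$
By (\ref{ext}), the first two terms are bounded by
$C\|ru\|e^{(3\kappa-1)m}$. This is at most $C\|ru\|e^{-4s}$, because
$7\kappa<1$ and $s\leq\kappa m$. The third term vanishes unless $0<Z<1$. At
such points $v\leq\ln|U|+1<-\kappa m$, so $s\leq-\kappa m$ by (\ref{ss}).
There (\ref{ext}) and (\ref{mprime}) bound the third term by
$$
C\|ru\|e^{2\kappa m}\bigl(e^{2\kappa m}+|m'|\bigr)\leq C\|ru\|e^{4\kappa m}
\leq C\|ru\|e^{-4s}.
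$$
Thus $|\dbar(GY)|\leq C\|ru\|e^{-4s}$ on $\D$.

For $t>b(0)+1$ the function $GY=G/U$ is holomorphic. Since $u$ has no zeros
on $\T$ and $m\to\infty$ at $\T$, we have $GY=r$ near $\T$. The
Cauchy--Pompeiu formula for the compactly supported function $H(GY-r)$ gives
$$
|r(0)|\leq\Bigl|\frac{G(0)}{U(0)}\Bigr|
+\frac1\pi\int_{t\leq b(0)+1}\frac{|H\,\dbar(GY)|}{|z|}\,dA\leq C\|ru\|.
$$
This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{non}] Put $\delta=\sqrt\kappa$ and
$K=4/\kappa$. By (\ref{lim}), every admissible $b$ satisfies
$\widehat b(x/\kappa)\geq\delta\,\widehat b(x)$. In each case we choose $b$
so that Proposition~\ref{main} applies.

Under (N1) take $b=a_\epsilon$ with $I(a-a_\epsilon)>\limsup D_n$. The
condition on $\omega_{-n}$ follows from (\ref{trunc}). If $I(a)=\infty$, then
$\widehat b\sim\widehat a$ by (\ref{lim}). If $I(a)<\infty$, then
$a(x)=o(x^{-1/2})=o(\widehat b(x))$. In both cases
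$b(x)=a(x)\leq\delta\,\widehat b(x)$ for large $x$.

Under (N2) take $b=2a/\delta$. Then
$\widehat b(x/\kappa)\geq2\widehat a(x)\geq a(x)$ by (\ref{dil}). Moreover
$\ln\omega_{-n}-\psi_b(n)\geq(K-2/\delta)\psi_a(n)-C\geq c\sqrt n$ for large
$n$.

Under (N3) take $b(x)=a(\kappa x/2)$. Then
$\widehat b(x/\kappa)=\widehat a(x/2)\geq a(x)$ for large $x$. Since
$\widehat a(n/K)=\widehat b(n/2)$, the condition on $\omega_{-n}$ follows
from (\ref{dil}) applied to $b$.
\end{proof}

\section{Proof of Theorem~\ref{fail}}

The vectors required by Lemma~\ref{baire}(b) will be built from high powers
of a meromorphic function which is very small around its pole.

\begin{lemma}\label{fgh} There exist $d\in\N$, numbers
$\epsilon_0,\epsilon_1\in(0,1/8)$, a meromorphic function $F_1$ on $\C$ whose
only pole is $1/2$, an entire function $G_1$ and a zero-free holomorphic
function $H_1$ on $\{|\xi|<3/2\}$ such that $F_1(0)=H_1(0)=1$, $G_1(0)=0$,
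$G_1/F_1$ is entire, and

\smallskip
\noindent{\rm(a)} \ $|F_1(\xi)|\leq e^{(d-1)|\xi|}$ for
$|\xi-1/2|\geq\epsilon_0;$

\smallskip
\noindent{\rm(b)} \ $|G_1(\xi)|\leq e^{d|\xi|-1/4}$ on $\C;$

\smallskip
\noindent{\rm(c)} \ $|F_1(\xi)|\leq e^{-d|\xi|-1/2}$ for
$\epsilon_0\leq|\xi-1/2|\leq2\epsilon_0;$

\smallskip
\noindent{\rm(d)} \ $|F_1|\geq e^{-d|\xi|}$ and
$|F_1^2/(G_1H_1)|\leq e^{-d|\xi|-1/2}$ for $1\leq|\xi|\leq1+\epsilon_1$.
\end{lemma}

\begin{proof} Let $f(\xi)=e^\xi(1-\xi+\frac25\xi^2)$. Its two zeros
$\xi_0,\overline{\xi_0}$ have modulus $\sqrt{5/2}>3/2$. We also have
$$
\ln|f(\xi)|\leq|\xi|+\Re\xi,\qquad 0<f(1/2)=\tfrac35\sqrt e<1,\qquad
f(1)=\tfrac25e>1.
$$
For a large integer $l$ put $d=l^3$, $\epsilon_0=l^{-2}$,
$P(\xi)=(1-(\xi/\xi_0)^l)^l\,(1-(\xi/\overline{\xi_0})^l)^l$ and
$$
F_1=\frac{e^{-(d-1)\xi}f^l}{1-2\xi},\qquad G_1=e^{d-1/2}\xi^dP,\qquad
H_1=F_1^2\Bigl(\frac{1-2\xi}{1-\xi/2}\Bigr)^2.
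$$
Only (a)--(d) need proof. First,
$$
\ln|F_1|\leq(d-1)|\xi|-(d-1-l)(|\xi|+\Re\xi)-\ln|1-2\xi|.
$$
The term $-\ln|1-2\xi|$ is non-positive if $\Re\xi\leq0$. It is at most
$C|\xi|\ln l$ if $\Re\xi\geq0$ and $|\xi-1/2|\geq\epsilon_0$. This gives (a)
for large $l$. Next,
$$
\ln|G_1|=d|\xi|-\tfrac12-d(|\xi|-1-\ln|\xi|)+\ln|P|.
$$
For large $l$ we have $\bigl|\ln|P|\bigr|\leq1/4$ when $|\xi|\leq3/2$. When
$|\xi|\geq3/2$, we have $\ln|P|\leq2l^2|\xi|$ and
$|\xi|-1-\ln|\xi|\geq c|\xi|$. This gives (b).

Both on $\T$ and on the annulus in (c),
$$
\ln|F_1|+d|\xi|=l^3(|\xi|-\Re\xi)+l\ln|f|+O(\ln l).
$$
On the annulus $|\xi|-\Re\xi=O(l^{-4})$, so the right-hand side tends
uniformly to $-\infty$ as $l\to\infty$. This gives (c). On $\T$ it tends
uniformly to $+\infty$, because $f(1)>1$ and $f$ has no zeros on $\T$.
Finally, $|F_1^2/H_1|=1/4$ on $\T$, so that
$|F_1^2/(G_1H_1)|\leq\frac14e^{-d+3/4}<e^{-d-1/2}$ there. We fix $l$ and
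obtain (d) for small $\epsilon_1$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}] Take $d$ from Lemma~\ref{fgh} and
fix $\eta>0$ with $e^{2\eta}-1<1/(8d)$. Let $\beta=1-\alpha$. By comparison
we may assume that for some $B_1>0$,
$$
\ln\omega_n=-B_1n^\beta,\qquad\ln\omega_{-n}=(1+\eta\alpha)B_1n^\beta\quad
\text{for $n\geq0$}.
$$
For a large integer $N$ put $L=(\alpha B_1N^\beta)^{1/\alpha}$ and substitute
$\xi=e^{\beta/\alpha}z^N$. We keep $\alpha$ fixed and let $N\to\infty$, so
that $L\to\infty$. For $k\in\N$ and $x=k/L$, the norms of $\xi^{\pm k}$ in
$X$ are given by
$$
\ln\|\xi^k\|=\frac L\alpha(\beta x-x^\beta),\qquad
\ln\|\xi^{-k}\|=\frac L\alpha\bigl((1+\eta\alpha)x^\beta-\beta x\bigr).
$$

Suppose that an entire function $f$ satisfies $|f(\xi)|\leq e^{\theta L|\xi|}$
with $0<\theta\leq1$. Its $k$-th Taylor coefficient is at most
$(e\theta/x)^k$ in modulus, whence
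\begin{equation}\label{plus}
\|f-f(0)\|\leq\sum_{k=1}^\infty\theta^ke^{-k\gamma(k/L)},\quad\text{where}
\quad\gamma(x)=\frac{x^{-\alpha}-1}\alpha+\ln x.
\end{equation}
Here $\gamma\geq0$, and $\gamma(x)\to\infty$ as $x\to0$ and as $x\to\infty$.
So the sum is $O(L)$ if $\theta=1$. For fixed $\theta<1$ it tends to $0$ by
dominated convergence.

For the negative powers, let $1/4\leq R\leq3$ and let $\alpha$ be small.
Maximizing over $x>0$, we get
$$
\frac1L\ln\bigl(R^k\|\xi^{-k}\|\bigr)\leq(1+\eta\alpha)^{1/\alpha}
\Bigl(1-\frac\alpha\beta\ln R\Bigr)^{-\beta/\alpha}.
$$
As $\alpha\to0$, the right-hand side tends to $e^\eta R$ uniformly in $R$. We
apply this with $R=e^\eta|\zeta|$. By the choice of $\eta$, there is
$\alpha_1\in(0,1/2)$ such that for $\alpha<\alpha_1$,
\begin{equation}\label{minus}
|\zeta|^k\|\xi^{-k}\|\leq e^{-\eta k}e^{L|\zeta|+L/(4d)}\quad
\text{for $k\in\N$ and $1/4\leq|\zeta|\leq2$}.
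\end{equation}

Let $j$ be the integer part of $L/d$, and let $F,G,H$ be the $j$-th powers of
$F_1,G_1,H_1$. Fix smooth functions $\chi_0,\chi_1:\C\to[0,1]$ as follows:
$\chi_0=0$ for $|\xi-1/2|\leq\epsilon_0$ and $\chi_0=1$ for
$|\xi-1/2|\geq2\epsilon_0$, while $\chi_1=1$ for $|\xi|\leq1$ and $\chi_1=0$
for $|\xi|\geq1+\epsilon_1$. In the $\xi$-plane define
$$
h=\CT\Bigl(\frac{F\,\dbar\chi_1}{GH}\Bigr),\qquad
U=\frac{\chi_0F}{1-h},\qquad r=(1-h)\frac GF+\frac{\chi_1}H .
$$
By (d), $|h|\leq Ce^{-j/2}$, so $U$ is smooth for large $N$. Since $G/F$ is
entire, the definition of $h$ gives $\dbar r=0$. Thus $r$ is entire,
$r(0)=1$, and $rU=G$ for $|\xi|>2$. The function
$$
\dbar U=\frac{F\,\dbar\chi_0}{1-h}+\frac{F^2\,\dbar\chi_1}{GH(1-h)^2}
$$
is supported in $\{1/4\leq|\xi|\leq2\}$. By (c) and (d),
\begin{equation}\label{noise}
|\dbar U|\leq Ce^{-j(d|\xi|+1/2)}\leq Ce^{-L|\xi|-L/(2d)}.
\end{equation}

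Write $U=U_++U_-$, where $U_-=\CT(\dbar U)$ and $U_+$ is entire. Then
$U_-\to0$ uniformly, so $U_+(0)\to1$. By (a),
$|U_+|\leq3e^{(1-1/d)L|\xi|}$ for large $N$. Hence $\|U_+-1\|\to0$ by
(\ref{plus}). For $|\xi|>2$,
$$
U_-(\xi)=\sum_{k=1}^\infty\frac{\xi^{-k}}\pi\int\zeta^{k-1}\,\dbar U(\zeta)\,
dA(\zeta).
$$
By (\ref{minus}) and (\ref{noise}), the norm of this series in $X$ is at most
$Ce^{-L/(4d)}$. Consequently the Laurent series $u_N$ of $U$ in $|\xi|>2$,
rewritten in powers of $z$, tends to $1$ in $X$.

Regard $r$ as an entire function of $z$. Its Taylor polynomials equal $1$ at
the origin, and their values at $S$ converge to $r(S)$ in the operator norm.
Hence $\rho(u_N)\leq\|ru_N\|=\|G\|$. By (b) and (\ref{plus}),
$\|G\|\leq CLe^{-j/4}\to0$. Lemma~\ref{baire}(b) now shows that $S$ is
cyclic.
\end{proof}

\section{Concluding remarks}

The results above do not characterize cyclicity for arbitrary weight
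sequences. Even for shifts with a profile, two questions are left open. The
first concerns the range in which we know the threshold only up to a
constant. We have made no attempt to optimize $\kappa$, but
Theorem~\ref{fail} shows that no improvement of constants can extend
Corollary~\ref{exact} to all profiles.

\begin{problem} Find the boundary of the set of pairs $(A,B)$ for which the
shifts $(\ref{pow})$ are cyclic, for every $\alpha\in(0,1/2)$. For which
$\alpha$ is it the ray $B=A\cos\pi\alpha$?
\end{problem}

The second concerns weights for which $D_n$ oscillates across the critical
value.

\begin{problem} Let $w$ have profile $a$ with $a/\widehat a\to0$, and suppose
that $\liminf D_n<I(a)\leq\limsup D_n$. When is $T_{w,p}$ cyclic?
\end{problem}

\end{document}
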